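# A short proof of the four moments theorem for Pearson targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bourguin, Campese, Leonenko and Taqqu bounded the distance between a chaotic eigenfunction of a Markov diffusion generator and a Pearson law in terms of four moments. Their proof relies on quoted derivative estimates for solutions of Stein's equation. We give a self-contained proof that solves no Stein equation. Two integrations by parts replace those estimates, treat all six Pearson types at once, and give an explicit constant.

## 1. The theorem

**Markov chaos.** Let $(E,\mu,\Gamma)$ be a Markov diffusion triple with generator $L$, as in [BCLT, §2.1]. Write $\mathbb E$ for integration against the probability measure $\mu$. We use only the following properties. The operator $L$ is self-adjoint and nonpositive on $L^2(\mu)$, and $L1=0$. For $F\in\mathcal D(L)$, the function $\Gamma(F,F)$ is integrable and

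$$
L(F^2)=2F\,LF+2\Gamma(F,F),\qquad
-\mathbb E[\varphi(F)\,LF]=\mathbb E[\varphi'(F)\,\Gamma(F,F)]. \tag{1}
$$

The first identity, used when $F^2\in\mathcal D(L)$, is the definition of $\Gamma$. The second, used when $\varphi'\in C_c^\infty(\mathbb R)$, combines integration by parts with the chain rule.

Let $LF=-\lambda F$ with $\lambda>0$, so that $\mathbb EF=0$. We call $F$ *chaotic of grade* $\eta>1$ if

$$
F^2\in V:=\bigoplus_{0\le\kappa\le\eta\lambda}\ker(L+\kappa\,\mathrm{Id}).
$$

In particular $F\in L^4$. In [BCLT] the grade is chosen minimal, but we do not need this.

**Pearson laws.** A random variable $Z$ with density $p$ and mean $m$ has a Pearson law with coefficient $b(x)=b_2x^2+b_1x+b_0$ if

$$
b(x)p(x)=\int_x^\infty (y-m)p(y)\,dy\qquad(x\in\mathbb R). \tag{2}
$$

Both sides vanish outside the support. This is the relation between diffusion coefficient and invariant density in [BCLT, §§2.2–2.3]. It covers the Gaussian, Gamma, Beta, skew $t$, inverse Gamma and $F$ laws.

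For $b_2\notin\{\tfrac12,1\}$, put $a=1-b_2$ and

$$
\begin{aligned}
Q(x)&=x^2+\frac{2(b_1+m)}{2b_2-1}\,x+\frac1{b_2-1}\Big(b_0+\frac{m(b_1+m)}{2b_2-1}\Big),\\
U(x)&=a\,Q(x)^2-\tfrac1{12}(x-m)\,Q'(x)^3 .
\end{aligned}
$$

Let $W_1(X,Z)=\sup_h|\mathbb Eh(X)-\mathbb Eh(Z)|$, where $h$ ranges over the $1$-Lipschitz functions.

**Theorem.** *Let $F$ be chaotic of grade $\eta$. Set*

$$
G=F+m,\qquad \xi=\eta-2a,\qquad \Delta=\Gamma(G,-L^{-1}G)-b(G).
$$

*Then, whatever the sign of $\xi$,*

$$
\mathbb E\Delta^2\le M:=2\Big(a-\frac\eta4\Big)\,\mathbb E[U(G)]+\frac{a\xi}{2}\,\mathbb E[Q(G)^2]. \tag{A}
$$

*If $Z$ has finite variance $\sigma^2$, then $a>0$ and*

$$
W_1(G,Z)\le\frac{3}{2a\sigma}\sqrt M. \tag{B}
$$

This contains the main result of [BCLT], which is Theorem 3.8 together with Proposition 3.10. We use the numbering of the February 2018 arXiv version throughout. That paper assumes that $Z$ has four moments, that is, $b_2<\frac13$. Section 5 derives its statements in their printed form.

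## 2. Earlier proofs, and what is new

The fourth moment theorem is due to Nualart and Peccati [NuP]. Nourdin and Peccati [NoP] made it quantitative by Stein's method, and Ledoux [L] extended it to Markov generators. Azmoodeh, Campese and Poly [ACP] found a short spectral argument for Gaussian, Gamma and Beta targets. For the whole Pearson family, the simplest proof I know of is the one in [BCLT]. It has two steps.

The first step is the spectral inequality (A). The second bounds the distance by $\mathbb E|\Delta|$, and it contains the analytic difficulty. One solves Stein's equation

$$
\tau f'-(x-m)f=h-\mathbb Eh(Z),\qquad \tau=b\,\mathbf 1_{\{p>0\}},
$$

and needs the estimate $\|f'\|_\infty\le k\|h'\|_\infty$. This is quoted in [BCLT, Lemma 2.4] from Eden and Víquez [EV], who build on Kusuoka and Tudor [KT]. The constant $k$ depends on the target and is not explicit.

The usual route to such an estimate is to derive an integral formula for $f'$, control the resulting quotient of tail integrals at each end of the support, and treat the exterior of the support separately. Döbler [D], Germain and Swan [GS], and Rapin and Swan [RS] obtain explicit bounds on the support. Döbler and Peccati [DP] treat the Gamma equation on the whole line. The exterior matters here, because $G$ need not take its values in the support of $Z$.

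**The new contribution is a direct proof of the second step**, given as the Lemma below.

- It uses no Stein equation, no formula for $p$, and no analysis at the ends of the support.
- It does not distinguish between the Pearson types, and it gives the constant $3/(2a\sigma)$ for all of them.
- It works with the polynomial $b$ on the whole line, so its error term is exactly the one controlled by (A).

The idea is to compare the law of $X=G-m$ with a *multiple* of the law of $Z-m$, chosen to match first absolute moments. This makes the difference of the two tail functions vanish at the origin, so that one can divide by $x$ and integrate by parts.

The tools are classical. The function $K_X$ below is, up to normalization, the zero-bias density of Goldstein and Reinert [GR]. Testing a differential equation against the sign of its solution is the device behind Kato's inequality [K]. Our proof of (A) uses the same spectral idea as [ACP] and [BCLT], with the computation reduced to expanding one product.

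## 3. The distance bound

**Lemma.** *Let $Z$ satisfy (2) with $m=0$ and have finite variance $\sigma^2$. Let $X\in L^2$ be centered, let $T\in L^1$, and suppose that*

$$
\mathbb E[X\varphi(X)]=\mathbb E[T\varphi'(X)]\qquad\text{whenever }\varphi'\in C_c^\infty(\mathbb R). \tag{3}
$$

*Then $a=1-b_2>0$ and*

$$
W_1(X,Z)\le\frac{3}{2a\sigma}\,\mathbb E|T-b(X)|.
$$

**Proof.** *Preliminaries.* We may assume that $X$ has a density $q$. Indeed, let $N$ be a standard Gaussian variable independent of $(X,T)$. The pair $(X+\varepsilon N,\,T+\varepsilon^2)$ satisfies (3), by conditioning and Gaussian integration by parts. Both sides of the claimed inequality converge as $\varepsilon\to0$.

Put
$$
K_X(x)=\mathbb E[X\mathbf 1_{\{X>x\}}]=-\mathbb E[X\mathbf 1_{\{X\le x\}}]\ge0 .
$$
By Fubini's theorem, $\int K_X=\mathbb EX^2$ and $\int\varphi'K_X=\mathbb E[X\varphi(X)]$. Thus (3) says that

$$
\mathbb E[T\,g(X)]=\int g\,K_X \tag{4}
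$$

for $g\in C_c^\infty$. Both sides are integrals of $g$ against finite signed measures, so (4) holds for all bounded Borel $g$.

Equation (2) reads $bp=K_Z$. Evaluating it at $0$ gives $b_0>0$, and integrating it gives $b_2\sigma^2+b_0=\sigma^2$. Hence $b_0=a\sigma^2$, so $a>0$ and

$$
1-\Big(\frac bx\Big)'=a\Big(1+\frac{\sigma^2}{x^2}\Big). \tag{5}
$$

Now let $h$ be $1$-Lipschitz, normalized so that $\mathbb Eh(Z)=0$. Then $|h(x)|\le\mathbb E|x-Z|\le\sqrt{x^2+\sigma^2}$. Therefore, almost everywhere,

$$
\Big|\Big(\frac hx\Big)'\Big|\le\frac{|x|+\sqrt{x^2+\sigma^2}}{x^2}\le\frac3{2\sigma}\Big(1+\frac{\sigma^2}{x^2}\Big). \tag{6}
$$

The last step uses $2\sigma|x|\le x^2+\sigma^2$ and $\sigma\le\sqrt{x^2+\sigma^2}$.

*The comparison.* Set

$$
c=\frac{K_X(0)}{K_Z(0)},\qquad r=q-cp,\qquad H=K_X-cK_Z .
$$

The function $H$ is absolutely continuous, satisfies $H'=-xr$ almost everywhere, and vanishes at $0$ and at $\pm\infty$. Integrating $H'$ from these points gives

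$$
\frac{|H(x)|}{|x|}\le\int_{|y|\le|x|}|r(y)|\,dy,\qquad
|xH(x)|\le\int_{|y|\ge|x|}y^2|r(y)|\,dy .
$$

So $(1+x^2)H(x)/x$ tends to zero at $0$ and at $\pm\infty$. Since $b$ and $h$ are $O(1+x^2)$, the following two integrations by parts, performed on each half-line, have no boundary terms.

Let $g=\operatorname{sgn}H$, so that $|H|'=gH'=-xgr$ almost everywhere. Because $K_Z=bp$, we have $K_X-bq=H-br$. By (4) and (5),

$$
\begin{aligned}
\mathbb E\big[(T-b(X))\,g(X)\big]
&=\int g\,(H-br)\\
&=\int\Big(|H|+\frac bx\,|H|'\Big)
=a\int\Big(1+\frac{\sigma^2}{x^2}\Big)|H| .
\end{aligned}\tag{7}
$$

In particular the last integral is finite. Because $\int hp=0$, we also have

$$
\mathbb Eh(X)=\int hr=-\int\frac hx\,H'=\int\Big(\frac hx\Big)'H. \tag{8}
$$

Combining (8), (6) and (7) gives

$$
|\mathbb Eh(X)|\le\frac3{2\sigma}\int\Big(1+\frac{\sigma^2}{x^2}\Big)|H|\le\frac3{2a\sigma}\,\mathbb E|T-b(X)|.\qquad\blacksquare
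$$

## 4. Proof of the Theorem

Put $T=\Gamma(G,-L^{-1}G)=\Gamma(F,F)/\lambda$, so that $\Delta=T-b(G)$. By the second identity in (1), the pair $(F,T)$ satisfies (3).

**Proof of (A).** The variable $Y=Q(G)$ is a linear combination of $1$, $F$ and $F^2$, so it lies in $V$. The eigenvalues $t$ of $-L/(2\lambda)$ on $V$ lie in $[0,\eta/2]$, and hence satisfy $t(t-\eta/2)\le0$. Therefore $S=-LY/(2\lambda)$ belongs to $L^2$, and Parseval's identity gives

$$
\mathbb E\Big[S\Big(S-\frac\eta2Y\Big)\Big]\le0. \tag{9}
$$

We show that (9) is exactly (A).

Comparing coefficients shows that $\tfrac12(x-m)Q'=aQ+b$. Together with the first identity in (1), this gives

$$
S=\tfrac12F\,Q'(G)-T=aY-\Delta. \tag{10}
$$

In particular $T\in L^2$. Substituting (10) into (9) yields $\mathbb E[(\Delta-aY)(\Delta+\tfrac\xi2Y)]\le0$, that is,

$$
\mathbb E\Delta^2\le2\Big(a-\frac\eta4\Big)\mathbb E[Y\Delta]+\frac{a\xi}2\,\mathbb EY^2 .
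$$

It remains to check that $\mathbb E[Y\Delta]=\mathbb E[U(G)]$. Since $Q''=2$, the cubic $\psi=\frac12QQ'-\frac1{12}(Q')^3$ satisfies $\psi'=Q$. By (10),

$$
Y\Delta-U(G)=T\psi'(G)-F\psi(G).
$$

The right side has mean zero, by (3) with $\varphi(x)=\psi(x+m)$. To justify (3) for this cubic, multiply $\varphi'$ by smooth cutoffs, keep $\varphi(0)$ fixed, and use dominated convergence with $F\in L^4$ and $T\in L^2$. This proves (A).

**Proof of (B).** The centered variable $Z-m$ is Pearson with coefficient $b(x+m)$, whose leading coefficient is still $b_2$. The Lemma, Cauchy–Schwarz and (A) give $a>0$ and

$$
W_1(G,Z)=W_1(F,Z-m)\le\frac3{2a\sigma}\,\mathbb E|\Delta|\le\frac3{2a\sigma}\sqrt M.\qquad\blacksquare
$$

## 5. The statements of [BCLT] in their printed form

**Theorem 3.8.** For $\xi>0$ this is (A). For $\xi\le0$ we have $2a\ge\eta>0$, so the last term of $M$ is nonpositive. Dropping it gives the other case.

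**Proposition 3.10.** Let $\mathscr H$ be a class of absolutely continuous test functions with $\ell=\sup_{h\in\mathscr H}\|h'\|_\infty<\infty$. The associated distance satisfies $d_{\mathscr H}\le\ell\,W_1$. With $\xi^+=\max(\xi,0)$, inequality (B) gives

$$
d_{\mathscr H}(G,Z)\le\frac{3\ell}{\sqrt2\,a\sigma}\sqrt{\Big(a-\frac\eta4\Big)\mathbb E[U(G)]+\frac{a\xi^+}{2}\,\mathbb E[Q(G)^2]}. \tag{11}
$$

This covers both cases of the proposition.

For a fixed target, the constant depends only on $\mathscr H$. The constant in [BCLT] also depends on the target, through $k$. Some such dependence is unavoidable, because dilating $G$ and $Z$ by $t>0$ multiplies $W_1$ by $t$ and the square root by $t^2$.

**Theorem 3.11 (sequences).** Let $G_n=F_n+m$, where $F_n$ is chaotic of grade $\eta_n$ for a generator $L_n$. The bound (11) holds for each $n$ with the same constant. Suppose that $\mathbb E[U(G_n)]\to0$. Suppose also that along every subsequence with $\eta_n>2a$, the moments $\mathbb E[Q(G_n)^2]$ stay bounded and $\eta_n\to2a$. Then $(\eta_n)$ is bounded and both terms under the root in (11) tend to zero. Hence $G_n\to Z$ in $W_1$, and therefore in law.

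## 6. Two remarks

**Values outside the support.** The Stein bound [BCLT, Theorem 3.2] involves $|T-\tau(G)|$ with the truncated coefficient $\tau$, whereas (A) involves $|T-b(G)|$. If $b\le0$ outside the support, as for Gamma and Beta laws, the first quantity is at most the second because $T\ge0$. For inverse Gamma and $F$ laws, $b$ is positive on a half-line outside the support. That route then needs a further argument, which the arXiv version does not spell out. Our Lemma places no condition on the sign of $b$ away from the mean, so the issue does not arise.

**The constant.** Taking $X=T=0$ in the Lemma gives $W_1(X,Z)=\mathbb E|Z|$ and $\mathbb E|T-b(X)|=a\sigma^2$. For centered symmetric Beta laws with parameters tending to zero, $\mathbb E|Z|/\sigma\to1$. So the universal factor $3/2$ in the Lemma cannot be replaced by a number below $1$. Better factors are known for particular targets, such as $\sqrt{2/\pi}$ for the Gaussian law (see [RS]).

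## References

- **[ACP]** E. Azmoodeh, S. Campese, G. Poly, *Fourth moment theorems for Markov diffusion generators*, J. Funct. Anal. 266 (2014), 2341–2359.
- **[BCLT]** S. Bourguin, S. Campese, N. Leonenko, M. S. Taqqu, *Four moments theorems on Markov chaos*, Ann. Probab. 47 (2019), 1417–1446; arXiv:1802.06092.
- **[D]** C. Döbler, *Stein's method of exchangeable pairs for the Beta distribution and generalizations*, Electron. J. Probab. 20 (2015); arXiv:1411.4477.
- **[DP]** C. Döbler, G. Peccati, *The Gamma Stein equation and noncentral de Jong theorems*, Bernoulli 24 (2018); arXiv:1612.02279.
- **[EV]** R. Eden, J. Víquez, *Nourdin–Peccati analysis on Wiener and Wiener–Poisson space for general distributions*, Stochastic Process. Appl. 125 (2015), 182–216.
- **[GR]** L. Goldstein, G. Reinert, *Stein's method and the zero bias transformation with application to simple random sampling*, Ann. Appl. Probab. 7 (1997), 935–952.
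- **[GS]** G. Germain, Y. Swan, *One-dimensional Stein's method with bespoke derivatives*, arXiv:2310.03190.
- **[K]** T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. 13 (1972), 135–148.
- **[KT]** S. Kusuoka, C. A. Tudor, *Stein's method for invariant measures of diffusions via Malliavin calculus*, Stochastic Process. Appl. 122 (2012), 1627–1651.
- **[L]** M. Ledoux, *Chaos of a Markov operator and the fourth moment condition*, Ann. Probab. 40 (2012), 2439–2459.
- **[NoP]** I. Nourdin, G. Peccati, *Stein's method on Wiener chaos*, Probab. Theory Related Fields 145 (2009), 75–118.
- **[NuP]** D. Nualart, G. Peccati, *Central limit theorems for sequences of multiple stochastic integrals*, Ann. Probab. 33 (2005), 177–193.
- **[RS]** F. Rapin, Y. Swan, *Representations of solutions to Stein equations and their derivatives over their support*, arXiv:2609.17881 (2026).
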